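\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{lemma}[theorem]{LEMMA}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{REMARK}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\DR}{DR}

\title[A short proof of Roucairol's theorem]{A short proof of Roucairol's theorem on direct images of $\mathcal{D}$-modules of exponential type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Roucairol's formal decomposition of the direct image of a regular holonomic $\cD$-module twisted by an exponential. Each summand is obtained as a quotient by translating the fibre coordinate, and a count of ranks shows that nothing is left over. The proof also gives the Jordan form of the monodromy of each summand, with no assumption on the singular support.
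\end{abstract}
\maketitle

\section*{Introduction}

Let $D\subset\C$ be a disc centered at $0$, which we shrink whenever needed. We write $(t,y)$ for the coordinates on $X=D\times\PP$ and $p_1:X\to D$ for the projection, and we put $Z=D\times\{\infty\}$ and $Y_s=\{s\}\times\PP$. Fix a regular holonomic $\cD_X$-module $\cM$. The twisted module $\cM e^y$ is $\cM[*Z]$ with $dy$ added to its connection. Our subject is the formal structure at the origin of the holonomic $\cD_D$-module
\[
\cN=\mathcal{H}^0p_{1+}(\cM e^y).
\]

Let $S_\ell$, $\ell\in\Lambda$, be the branches at $(0,\infty)$ of the singular support of $\cM$, other than $Y_0$ and $Z$. Each of them provides:
\begin{itemize}
\item the multiplicity $m_\ell\geq1$ of $T^*_{S_\ell}X$ in the characteristic cycle of $\cM$;
\item its intersection numbers $p_\ell$ with $Y_0$ and $q_\ell$ with $Z$;
\item a Puiseux parametrization $t=x^{p_\ell}$, $y=\alpha_\ell(x)+\delta_\ell(x)$, where $\alpha_\ell\in x^{-1}\C[x^{-1}]$ has a pole of order $q_\ell$ and $\delta_\ell\in\C\{x\}$;
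\item the convex hull $Q_\ell$ of $Q\cup((m_\ell p_\ell,m_\ell q_\ell)+Q)$, where $Q=\mathbb{R}_{\leq0}\times\mathbb{R}_{\geq0}$.
\end{itemize}
Let $p$ be the least common multiple of the $p_\ell$, let $\rho:D'\to D$ be the ramification $t=\tau^p$, and let $\rho'=\rho\times\mathrm{id}$. Under $\rho'$ the branches split into distinct graphs $y=a_i(\tau)$. These are indexed by the set $I$ of pairs $i=(\ell,\xi)$ with $\xi^{p_\ell}=1$, and
\[
a_i(\tau)=(\alpha_\ell+\delta_\ell)(\xi\tau^{p/p_\ell}).
\]
We put $m_i=m_\ell$. Let $\Gamma$ be the set of the polar parts $\alpha_\ell(\xi\tau^{p/p_\ell})$ of the $a_i$, and let $I_\alpha$ be the set of those $i$ for which $a_i$ has polar part $\alpha$.

\begin{theorem}[{Roucairol \cite[Theorem 0.1]{Ro}}]\label{main}\mbox{}\par
$(1)$ The Newton polygon of $\cN_0$ is a translate of the Minkowski sum $\sum_{\ell}Q_\ell$. Thus its positive slopes are the $q_\ell/p_\ell$, and $\cN_0$ has irregularity $\sum_\ell m_\ell q_\ell$.

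$(2)$ The formal irregular part of $\rho^*\cN_0$ is isomorphic to $\bigoplus_{\alpha\in\Gamma}R_\alpha e^\alpha$, where $R_\alpha$ is a regular connection over $\C((\tau))$ of rank $\sum_{i\in I_\alpha}m_i$.
\end{theorem}

In \cite{Ro} this rank is written as a sum over indices $\ell$. As in the proof given there, each $\ell$ has to be counted once for every $\xi$ such that $(\ell,\xi)\in I_\alpha$.

The $R_\alpha$ themselves can be determined as well. We write $\DR$ for the de Rham complex, starting in degree $0$, and $\psi$, $\phi$ for the nearby and vanishing cycles of sheaves. Let $F^\alpha$ be the inverse image of $\DR\cM$ by the map $(\tau,y)\mapsto(\tau^p,y+\alpha(\tau))$, defined for $\tau\neq0$. For $i\in I$, the complex $\phi_{y-a_i(\tau)}(\rho'^{-1}\DR\cM)$ is, up to a shift, a local system on the graph of $a_i$ over $\tau\neq0$. Let $T_i$ be its monodromy when $\tau$ turns once around $0$.

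\begin{theorem}\label{mono}
Let $\alpha\in\Gamma$.

$(1)$ The monodromy of $R_\alpha$ is conjugate to the automorphism of the space $\bigoplus_{c\in\C}\phi_{y-c}\psi_\tau F^\alpha$ induced by the monodromy of $\psi_\tau$.

$(2)$ If the numbers $(a_i-\alpha)(0)$, $i\in I_\alpha$, are distinct, it is conjugate to $\bigoplus_{i\in I_\alpha}T_i$.
\end{theorem}

The hypothesis of $(2)$, made for all $\alpha$, is the assumption $(\ast)$ of \cite{Ro}. Under it, Roucairol found the characteristic polynomial \cite[Theorem 0.2]{Ro} and Sabbah the Jordan form \cite[\S4]{Sa2}. See Remark \ref{equation} for the choice of the equation $y-a_i$.

The proof in \cite{Ro} constructs, for each $\alpha$, an explicit chain of blow-ups above $(0,\infty)$ and follows the branches through it. It then computes the nearby cycles of an irregular module at every point of the exceptional divisor, using \cite[Lemma III.4.5.10]{Sa1}. Finally it excludes other summands by the irregularity formula of \cite{Ro1}. The argument of \cite{Sa2} is a refinement of the same one. Heizinger \cite{He} takes Theorem \ref{main} as an input for a study of the Stokes structure of $\cN$. For the related problem of Fourier transforms, exponential factors have also been computed through the irregular Riemann--Hilbert correspondence \cite{DK,Ta}.

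We use none of these results. Besides the usual operations on $\cD$-modules and the classical theory in one variable (see \cite{Bj,Ma2}), we need three standard facts.
\begin{itemize}
\item[(A)] Regular holonomic modules have global good filtrations. Regular holonomicity is preserved by localization, inverse image and proper direct image \cite{KK,Bj}.
\item[(B)] (Kashiwara--Malgrange \cite{Ka,Ma1,MM}.) Suppose that $\cM=\cM[1/t]$. There is a subsheaf $\cV\subset\cM$, a step of the $V$-filtration, with the following properties. It is locally finitely generated over the ring generated by $\cO_X$ and the vector fields tangent to $Y_0$, and $\cV[1/t]=\cM$. The $\cD_{Y_0}$-module $\cV/t\cV$ is regular holonomic, and $t\partial_t$ acts on it with a minimal polynomial whose roots have real part in $[0,1)$. There is an isomorphism $\DR(\cV/t\cV)\simeq\psi_t\DR\cM$, under which $\exp(-2\pi\mathrm{i}\,t\partial_t)$ becomes the monodromy.
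\item[(C)] (Serre vanishing in families \cite{GR}.) If $\cF$ is a coherent $\cO_X$-module and $s\in D$, then $(R^kp_{1*}\cF(nZ))_s=0$ for $k>0$ and $n\gg0$.
\end{itemize}

Here is the method. The rank of $\cN$ is the number, with multiplicities, of the singular points of $\cM$ on a line $\{s\}\times\C$. Reducing $\cV$ modulo $t$, we see that the points which stay bounded as $s\to0$ account for a regular \emph{quotient} of the formal connection. After the ramification, every singular point is made bounded by exactly one translation $y\mapsto y-\alpha$, with $\alpha\in\Gamma\cup\{0\}$. This translation only multiplies $e^y$ by $e^{-\alpha}$. So we get quotients $R_\alpha e^\alpha$ whose ranks add up to the rank of $\cN$, and this forces the decomposition. Because quotients suffice, no local computation at $(0,\infty)$ is needed, and nearby cycles are taken only for regular modules.

Twisting by $e^{-\alpha}$ before specializing is Roucairol's idea, and our translated fibre $t=0$ corresponds to the component $E_d$ of her resolution. Lemma \ref{line} is the classical formula for the rank of a Fourier transform \cite{Ma2}, and Lemma \ref{limit} is a form of \cite[Lemma 1.5]{Ro}; we prove both. Concluding from a surjection and an equality of ranks is a device familiar from the formal stationary phase formula, see \cite{GL}.

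\section{The formal decomposition of the direct image}

In this section we prove Theorem \ref{main}. Part $(1)$ follows from part $(2)$. Indeed, for $\lambda>0$ the side of slope $\lambda$ of the Newton polygon has as its width the total rank of those $R_\alpha$ for which $\alpha$ has a pole of order $p\lambda$. The branch $S_\ell$ gives $p_\ell$ elements of $I$, each with multiplicity $m_\ell$ and pole order $pq_\ell/p_\ell$. It therefore contributes width $m_\ell p_\ell$ and height $m_\ell q_\ell$ to the side of slope $q_\ell/p_\ell$.

We turn to $(2)$. Replacing $\cM$ by $\cM[1/t]$ replaces $\cN$ by $\cN[1/t]$. This changes neither the formal irregular part nor the data attached to the $S_\ell$. \emph{From now on we assume that $\cM=\cM[1/t]$}, and we put
\[
N(\cM)=\C((t))\otimes_{\C\{t\}}\cN_0 .
\]

\subsection{Sections along a fibre and ramification}\label{sections}
For an $\cO_X$-module $\cF$ with a compatible action of $\partial_y$, and for $s\in D$, put
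\[
G_s(\cF)=H^0(Y_s,\cF[*Z]),\qquad C_s(\cF)=G_s(\cF)/(\partial_y+1)G_s(\cF).
\]
Here we restrict to $Y_s$ in the sense of sheaves, so that $G_s(\cF)$ is a module over $\C\{t-s\}$. Cohomology on the compact set $Y_s$ commutes with direct limits. So if $\cF$ is an increasing union of coherent $\cO_X$-modules, (C) gives
\begin{equation}\label{acyclic}
H^k(Y_s,\cF[*Z])=0\qquad(k>0).
\end{equation}
This applies to $\cM$, which has a good filtration $(F_j\cM)$. It also applies to $\cV$, because $\cV\cap F_j\cM$ is coherent: locally it is the union of an increasing sequence of coherent subsheaves of $F_j\cM$, and such a sequence is locally stationary.

The relative de Rham complex of $\cM e^y$ is $\partial_y+1:\cM[*Z]\to\cM[*Z]$, in degrees $-1$ and $0$. Hence, compatibly with $\partial_t$,
\begin{equation}\label{stalk}
\cN_s=C_s(\cM).
\end{equation}

Along $Y_0$ we have $\rho'^*\cM=\bigoplus_{0\leq k<p}\tau^k\cM$, and $\partial_y$ acts on each term separately. By \eqref{stalk}, replacing $\cM$ by $\rho'^*\cM$ thus replaces $\cN_0$ by $\rho^*\cN_0$. The module $\rho'^*\cM$ is regular holonomic. As $\rho'$ is a local isomorphism for $\tau\neq0$, its branches at $(0,\infty)$ are the graphs of the $a_i$, with multiplicities $m_i$. \emph{We may therefore assume that $p=1$ and $\tau=t$.}

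\subsection{The unramified case: translation and counting}
For $D$ small and $s\neq0$, the fibre $Y_s$ is non-characteristic for $\cM$. So $t-s$ is injective on $\cM$, and $\cP_s=\cM/(t-s)\cM$ is a regular holonomic module on $\PP$. Its singular points in $\C$ are the points where the singular support of $\cM$ meets $\{s\}\times\C$. Each has the multiplicity of the component on which it lies.

Let $\mu(\cM)$ be the number of these points, counted with multiplicity. Let $\mu_0(\cM)$ count in the same way those which stay bounded as $s\to0$. The other points are the $a_i(s)$, so
\begin{equation}\label{count}
\mu(\cM)=\mu_0(\cM)+\sum_{\alpha\in\Gamma}\sum_{i\in I_\alpha}m_i .
\end{equation}

\begin{proposition}\label{quotient}
For every regular holonomic $\cM=\cM[1/t]$, the connection $N(\cM)$ has rank $\mu(\cM)$, and it has a regular quotient of rank $\mu_0(\cM)$.
\end{proposition}

We postpone the proof to \S\ref{proofprop}, and first deduce the theorem.

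\begin{lemma}\label{translation}
Let $\alpha\in t^{-1}\C[t^{-1}]$ and $\sigma(t,y)=(t,y+\alpha(t))$. There is a regular holonomic $\cD_X$-module $\cM^\alpha=\cM^\alpha[1/t]$ which equals $\sigma^*\cM$ over $t\neq0$ and satisfies $N(\cM^\alpha)\simeq N(\cM)e^{-\alpha}$.
\end{lemma}

\begin{proof}
The map $\sigma$ is birational and is an automorphism over $t\neq0$. So there are a smooth surface $\mathbb{X}$ and proper maps $\pi,\pi':\mathbb{X}\to X$, both isomorphisms over $t\neq0$, with $\pi=\sigma\circ\pi'$. Any choice will do. Put $\widetilde\cM=L\pi^*\cM$ and $\cM^\alpha=\pi'_+\widetilde\cM$.

The complexes $\widetilde\cM$, $\pi_+\widetilde\cM$ and $\cM^\alpha$ have regular holonomic cohomology by (A), and $t$ acts invertibly on them. A holonomic module supported in $t=0$ on which $t$ acts invertibly is zero. Hence these complexes are concentrated in degree $0$, and the natural map $\pi_+\widetilde\cM\to\cM$ is an isomorphism.

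We have $p_1\circ\pi'=p_1\circ\pi$ and $y\circ\pi'=(y-\alpha)\circ\pi$. The projection formula now gives
\[
p_{1+}(\cM^\alpha e^y)=(p_1\circ\pi')_+(\widetilde\cM e^{y\circ\pi'})
=p_{1+}(\cM e^{y-\alpha})=p_{1+}(\cM e^y)\,e^{-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(2)$]
Let $\alpha\in\Gamma$. The singular points of $\cM^\alpha$ on $\{s\}\times\C$ are those of $\cM$, shifted by $-\alpha(s)$. The bounded ones are exactly the $a_i(s)-\alpha(s)$ with $i\in I_\alpha$. By Proposition \ref{quotient} applied to $\cM^\alpha$, the connection $N(\cM)$ has a quotient $R_\alpha e^\alpha$, with $R_\alpha$ regular of rank $\sum_{i\in I_\alpha}m_i$. It also has a regular quotient $R_0$ of rank $\mu_0(\cM)$. Consider the resulting map
\begin{equation}\label{iso}
N(\cM)\longrightarrow\bigoplus_{\alpha\in\Gamma\cup\{0\}}R_\alpha e^\alpha .
\end{equation}

Each of its components is onto. So for every $\alpha$ its cokernel is a quotient of $\bigoplus_{\beta\neq\alpha}R_\beta e^\beta$. The simple subquotients of $R_\beta e^\beta$ have the form $\C((t))\,t^\lambda e^\beta$, and such a connection determines $\beta$. Hence the cokernel has no simple subquotient, and \eqref{iso} is onto. By Proposition \ref{quotient} and \eqref{count}, its two sides have the same rank. It is therefore an isomorphism.
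\end{proof}

\subsection{Computations on a single fibre}
Let $\cP$ be a regular holonomic module on $\PP$. We write $G(\cP)=H^0(\PP,\cP[*\infty])$, and $C(\cP)$ for the cokernel of $\partial_y+1$ on $G(\cP)$. Let $m_c(\cP)$ be the multiplicity of $T^*_c\PP$ in the characteristic cycle, and put $m(\cP)=\sum_{c\in\C}m_c(\cP)$.

\begin{lemma}\label{line}
The operator $\partial_y+1$ is injective on $G(\cP)$, the functor $C$ is exact, and $\dim C(\cP)=m(\cP)$.
\end{lemma}

\begin{proof}
By GAGA, $G$ is exact and $P=G(\cP)$ is a holonomic module over $W=\C[y]\langle\partial_y\rangle$, regular everywhere including at infinity. The module $W/W(\partial_y+1)$ is simple and irregular at infinity, so it has no nonzero map to $P$. This proves the injectivity. The snake lemma then shows that $C$ is exact.

Both $\dim C$ and $m$ are thus additive, and we may assume that $P$ is simple. Both equal $1$ for $W/W(y-c)$. Any other simple $P$ has generic rank $r>0$. A nonzero element of it is killed by an operator $L=\sum_{k\leq r}b_k(y)\partial_y^k\in W$ of order $r$. The kernel of $W/WL\to P$ has generic rank $0$, so it is a successive extension of modules $W/W(y-c)$. It is therefore enough to treat $W/WL$, for which $m=\deg b_r$.

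Identify $W/(\partial_y+1)W$ with $\C[y]$. Then $W/((\partial_y+1)W+WL)$ is the cokernel of
\[
\C[y]\longrightarrow\C[y],\qquad h\longmapsto\sum_k(-1-d/dy)^k(b_kh).
\]
Fuchs's condition at infinity gives $\deg b_k<\deg b_r$ for $k<r$. So this map raises every degree by exactly $\deg b_r$, and its cokernel has dimension $\deg b_r$.
\end{proof}

We complete the family $(\cP_s)_{s\neq0}$ by $\cP_0=\cV/t\cV$, with $\cV$ as in (B).

\begin{lemma}\label{limit}
We have $m(\cP_0)=\mu_0(\cM)$.
\end{lemma}

\begin{proof}
Let $B$ be a small disc centered at $c\in\C$, and let $s\neq0$ be much smaller than its radius. The stalk of the nearby cycles is the cohomology of the Milnor fibre, and $\DR$ commutes with non-characteristic restriction. So (B) gives
\[
R\Gamma(B,\DR\cP_0)\simeq(\psi_t\DR\cM)_{(0,c)}\simeq R\Gamma(B,\DR\cP_s).
\]
Let $r_s$ be the generic rank of $\cP_s$. Taking Euler characteristics, by the index formula in one variable, we get
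\[
r_0-m_c(\cP_0)=r_s-\sum_{c'\in B}m_{c'}(\cP_s).
\]
A generic $c$ shows that $r_0=r_s$. Thus $m_c(\cP_0)$ counts the singular points of $\cP_s$ which tend to $c$. It remains to sum over $c\in\C$.
\end{proof}

\subsection{Proof of Proposition \ref{quotient}}\label{proofprop}
Since $\cV=\cM$ over $t\neq0$, we have $\cP_s=\cV/(t-s)\cV$ for every $s\in D$. By \eqref{acyclic}, the sequence
\[
0\longrightarrow G_s(\cV)\xrightarrow{\ t-s\ }G_s(\cV)\longrightarrow G(\cP_s)\longrightarrow0
\]
is exact. The operator $\partial_y+1$ acts on it, and is injective on the last term by Lemma \ref{line}. The snake lemma gives an exact sequence
\begin{equation}\label{key}
0\longrightarrow C_s(\cV)\xrightarrow{\ t-s\ }C_s(\cV)\longrightarrow C(\cP_s)\longrightarrow0 .
\end{equation}

$\bullet$ Take $s\neq0$ small. Then $\cN$ is a vector bundle near $s$, of the same rank as $N(\cM)$. By \eqref{stalk} and \eqref{key}, its fibre at $s$ is $C(\cP_s)$. This space has dimension $m(\cP_s)=\mu(\cM)$.

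$\bullet$ Take $s=0$ and put $U=C_0(\cV)$. This is a $\C\{t\}$-module, in general not finitely generated, on which $t\partial_t$ acts. Since $\cV[1/t]=\cM$ and $Y_0$ is compact, we have $U[1/t]=\cN_0$. By \eqref{key}, $t$ is injective on $U$ and $U/tU=C(\cP_0)$. By Lemmas \ref{line} and \ref{limit}, this space has dimension $\mu_0(\cM)$.

Lift a basis of $U/tU$ to $U$. As $t$ is injective, the lifts form a basis of $U/t^kU$ over $\C[t]/(t^k)$ for every $k$. Hence they form a basis of $\widehat U=\varprojlim U/t^kU$ over $\C[[t]]$. The operator $t\partial_t$ preserves each $t^kU$, so it acts on $\widehat U$. Thus $R=\widehat U[1/t]$ is a regular connection of rank $\mu_0(\cM)$. The map $U\to\widehat U$ induces a morphism of connections
\[
N(\cM)=\C((t))\otimes_{\C\{t\}}U\longrightarrow R ,
\]
which is onto because its image contains a basis. This proves Proposition \ref{quotient}, and with it Theorem \ref{main}.\qed

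\section{The monodromy of the regular factors}

In this section we prove Theorem \ref{mono}. As in \S\ref{sections}, we may assume that $p=1$. Fix $\alpha\in\Gamma$, and let $\cP_0$ and $\widehat U$ now be the objects attached to $\cM^\alpha$. Then $R_\alpha=\widehat U[1/t]$, and $\DR\cP_0=\psi_tF^\alpha$ by (B).

\subsection{The general case}
Let $T$ be the automorphism $\exp(-2\pi\mathrm{i}\,t\partial_t)$ of $\cP_0$. The residue of the lattice $\widehat U$ is the action of $t\partial_t$ on $\widehat U/t\widehat U=C(\cP_0)$. By (B), no two of its eigenvalues differ by a nonzero integer. So the monodromy of $R_\alpha$ is conjugate to $C(T)$.

Like $C$, the functor $\Phi(\cP)=\bigoplus_{c\in\C}\phi_{y-c}\DR\cP$ is $\C$-linear and exact, and sends $\cP$ to a vector space of dimension $m(\cP)$. Hence, for all $\lambda\in\C$ and $k\geq1$,
\[
\dim\ker(C(T)-\lambda)^k=m\big(\ker(T-\lambda)^k\big)=\dim\ker(\Phi(T)-\lambda)^k .
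\]
Thus $C(T)$ and $\Phi(T)$ have the same Jordan form, which proves $(1)$.

\subsection{The case of separated branches}
Suppose that the numbers $c_i=(a_i-\alpha)(0)$, $i\in I_\alpha$, are distinct. By the proof of Lemma \ref{limit}, they are the only singular points of $\cP_0$ in $\C$. Near $(0,c_i)$ we use the coordinates $t$ and $v=y-(a_i-\alpha)(t)$, with $v$ in a small disc $B$. Over $D^*=D\setminus\{0\}$, the cohomology sheaves of $F^\alpha$ are locally constant on $v=0$ and on $v\neq0$.

Let $\widetilde{D^*}$ be the universal cover of $D^*$. The pull-back of $F^\alpha$ to $\widetilde{D^*}\times B$ is then the inverse image of a complex $E$ on $B$, and the deck transformation acts by an automorphism $\theta$ of $E$. On $B$, the complex $\psi_tF^\alpha$ with its monodromy is $(E,\theta)$. The local system $\phi_vF^\alpha$ on $D^*\times\{0\}$ has fibre $\phi_vE$ and monodromy $\phi_v(\theta)$. By translation, it is the local system which defines $T_i$. So $\Phi(T)$ is conjugate to $\bigoplus_{i\in I_\alpha}T_i$, which proves $(2)$.\qed

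\begin{remark}\label{equation}
The local system of vanishing cycles depends on the equation chosen for the branch. For example, let $\cM$ be the meromorphic connection generated by $(y-1/t)^\lambda$, with $\lambda$ irrational. Then $N(\cM)=\C((t))e^{1/t}$, and the equation $y-1/t$ gives trivial monodromy. The equation $t-1/y$ would give $e^{\pm4\pi\mathrm{i}\lambda}$. The statement in \cite{Ro} leaves the equation unspecified. Its proof computes with a local equation of the strict transform of the branch, and this agrees with $y-a_i$ up to a holomorphic unit.
\end{remark}

\end{document}
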